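# Axion Dark Matter: How fast can it be scanned?

Claude

*Autonomous unpublished manuscript*

## Abstract

The axion would resolve the strong CP problem and could constitute the dark matter. Its mass is unknown, so the reach of a haloscope depends on how quickly it moves through frequency. Among probes prepared in advance, the two-mode squeezed vacuum is known to give the highest scanning rate. We show that this rate can be exceeded, and we determine the exact weak-signal limit for a lossy cavity under arbitrary quantum control. For thermal occupation $n$ and mean cavity occupation $N$, the factor $(N+1)/n+N/(n+1)$ of the best previous receiver is replaced by $\big[\sqrt{(N+1)/n}+\sqrt{N/(n+1)}\big]^2$. An explicit receiver with ideal components approaches this value, and no receiver exceeds it. The gain is 1.8 at 1 GHz, 50 mK and $N=2$, and tends to two at large occupations. A second bound holds to all orders in the signal and at every temperature. It shows that the search time remains linear in the bandwidth whenever the axion excites the cavity much more slowly than the cavity decays. In this regime a Grover speedup is impossible, even with a noiseless quantum computer.

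## 1 Introduction

The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion, which is also a natural dark matter candidate [1]. A haloscope looks for its conversion into photons in a magnetized microwave cavity [2]. The signal occupies about one part in $10^6$ of an unknown frequency, so a long scan is unavoidable. The review by Semertzidis and Youn [3] takes the scanning rate as the figure of merit and quotes 1.2 GHz per year for a benchmark cavity with a system noise temperature of 0.15 K. That formula describes a linear amplifier. Here we ask how fast the same magnet and cavity could scan with any receiver at all.

Several generations of receivers have improved on the amplifier. Optimal impedance matching was analyzed in Ref. [4]. HAYSTAC doubled its rate with squeezed light [5], photon counters removed the vacuum noise [6, 7], and Fock states were used to stimulate the conversion [8]. Shi and Zhuang then bounded the information available to any probe reflected from the cavity and showed that a two-mode squeezed vacuum reaches the bound [9]. Pulsed versions followed [10], and the same state was recently proved optimal for the thermal-loss channel at fixed energy [11]. These results treat the cavity as a fixed channel. Bounds that allow fast control are known for white signals [12, 13], which lack the long correlation time of the axion.

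A separate development started from frequency-integrated sensitivity bounds [14] and found that Grover's algorithm can make the search time grow only as the square root of the bandwidth [15]. This was extended to dark matter with a finite coherence time [16, 17] and to lossless oscillators of limited occupation [18]. The speedup is lost if the memory is short-lived [15] or the controls are Gaussian [18]. It has been suggested that it may survive noise when errors are corrected [19].

This article treats a lossy cavity, a narrow line of unknown frequency and unrestricted control together. Section 2 defines the scanning rate and evaluates it for the existing strategies. Section 3 constructs a faster receiver and proves that it is optimal for weak signals. Section 4 drops the expansion in the signal power and examines the Grover searches.

## 2 Search Strategies

### 2.1 Cavity and receiver

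Consider a cavity mode $a$ with intrinsic decay rate $\kappa=2\pi\nu_c/Q_c$ and walls of thermal occupation $n$. In a frame rotating at $\nu_c$, the cavity and its receiver obey

$$
\dot\rho=-i[H(t),\rho]+(n+1)\mathcal D[L]\rho+n\,\mathcal D[L^\dagger]\rho+[fL^\dagger-f^*L,\rho],\tag{1}
$$

where $L=\sqrt\kappa\,a$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The axion drive $f$ is a zero-mean circular Gaussian process with

$$
\overline{f(t+\tau)f^*(t)}=C_\omega(\tau)=C(\tau)e^{-i\omega\tau},\qquad C(\tau)=\int s(\nu)e^{-2\pi i\nu\tau}d\nu ,\tag{2}
$$

and $\omega=2\pi(\nu_a-\nu_c)$. The line shape $s\ge0$, in photons per mode, is arbitrary provided that $s$ and $C$ are integrable. We write

$$
\Phi=\int s\,d\nu,\qquad \|s\|^2=\int s^2d\nu=2\int_0^\infty|C|^2d\tau .
$$

As usual, $\kappa$, $n$ and the line shape are taken to be constant over the band considered.

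A receiver consists of a noiseless memory of any size, an initial state, a control sequence and a final measurement at time $T$. The control is a piecewise continuous Hamiltonian $H(t)$ on the cavity and memory, possibly interrupted by instantaneous unitaries. Antennas, tuning, intermediate measurements, feedback and error correction are included by keeping their records in the memory. The only restriction is that, without axions,

$$
\frac1T\int_0^T\langle a^\dagger a\rangle\,dt\le N .\tag{3}
$$

The upper bounds are derived with $a$ truncated to an arbitrary finite number of levels, so that all series converge and $\langle aa^\dagger\rangle\le\langle a^\dagger a\rangle+1$. No constant depends on the truncation.

### 2.2 Scanning rate

Let the outcome $y$ have probability $p_y$ without axions, and let $\delta p_y$ be its change to first order in the axion power. The signal-to-noise ratio (SNR) of a statistic is its mean shift divided by its standard deviation without axions. By the Cauchy-Schwarz inequality, the best statistic for each $\nu_a$ gives the Fisher information

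$$
{\rm SNR}^2(\nu_a)=\sum_y\frac{(\delta p_y)^2}{p_y}.\tag{4}
$$

Runs at finely spaced tunings add in quadrature. For a target value $snr$, the scanning rate is therefore

$$
\frac{d\nu}{dt}=\frac{1}{snr^2\,T}\int{\rm SNR}^2\,d\nu_a\equiv\frac{\kappa\|s\|^2}{snr^2}\,\mathcal R ,\tag{5}
$$

which defines the dimensionless receiver factor $\mathcal R$.

A monochromatic resonant drive deposits $P_{a\gamma\gamma}=4h\nu_c\Phi$ in the unloaded cavity. We identify this with the conversion power of Ref. [3] and define the axion quality factor by $\|s\|^2=\Phi^2Q_a/\nu_c$. With typical parameter values,

$$
\frac{d\nu}{dt}=28\,\frac{\rm GHz}{\rm year}\;\mathcal R\left(\frac{5}{snr}\right)^2\left(\frac{P_{a\gamma\gamma}}{5\times10^{-23}\,{\rm W}}\right)^2\left(\frac{1\,{\rm GHz}}{\nu_c}\right)^2\left(\frac{10^5}{Q_c}\right)\left(\frac{Q_a}{10^6}\right).\tag{6}
$$

### 2.3 Existing receivers

An antenna with coupling $\beta$ transmits a Lorentzian fraction $\eta(\nu)$ of the signal and the wall noise, with

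$$
\int\eta\,d\nu=\frac{\kappa\beta}{1+\beta},\qquad\int\eta^2d\nu=\frac{2\kappa\beta^2}{(1+\beta)^3}.
$$

A quantum-limited amplifier on a line at the cavity temperature collects ${\rm SNR}^2=[\eta s/(n+1)]^2$ per mode. At the optimum $\beta=2$ this gives $\mathcal R=8/[27(n+1)^2]$. Up to conventions for the coupling and the line shape, this is the formula of Ref. [3] with $k_BT_{\rm sys}=(n+1)h\nu_c$.

A frequency-resolving photon counter with vacuum input collects $\eta s^2/[n(1+\eta n)]$ per mode. It approaches $\mathcal R=1/n$ at large $\beta$.

For an arbitrary probe with $N_S$ photons per mode, Theorem 1 of Ref. [9] bounds the quantum Fisher information on the added noise $n_B$ by

$$
\frac1{n_B(n_B+1)}+\frac{(1-\eta)N_S(2n_B+\eta)}{n_B(n_B+1)^2(n_B+\eta)},
$$

and this bound is additive over modes. Here $n_B=\eta n$ and the axion shifts it by $\eta s$. Each mode thus contributes at most $\eta s^2[(N_S+1)/n+N_S/(n+1)]$. The probe puts $\kappa^{-1}\int\eta N_S\,d\nu$ photons into the cavity, so Eq. (3) limits all these receivers to

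$$
\mathcal R_{\rm SZ}=\frac{N+1}{n}+\frac{N}{n+1}.\tag{7}
$$

A strongly overcoupled two-mode squeezed probe reaches this value. It is the highest weak-signal rate we know of in earlier work.

## 3 Correlation Haloscope

For every $n>0$, $N>0$ and line shape, the supremum of $\mathcal R$ over all receivers and run times is

$$
\boxed{\;\mathcal R_\star=\left(\sqrt{\frac{N+1}{n}}+\sqrt{\frac{N}{n+1}}\right)^2=\mathcal R_{\rm SZ}+2\sqrt{\frac{N(N+1)}{n(n+1)}}\;}\tag{8}
$$

The two terms of Eq. (7) come from absorption and stimulated emission. In the optimal receiver they add in amplitude. The ratio $\mathcal R_\star/\mathcal R_{\rm SZ}$ always exceeds one and tends to two for $n,N\gg1$. For $n\ll1$ it is only $1+2\sqrt{nN/(N+1)}$ to leading order. Table 1 compares the strategies for the benchmark cavity.

| Receiver | $\mathcal R$ | $d\nu/dt$ (GHz/year) |
|---|---|---|
| Quantum-limited amplifier | 0.113 | 3.2 |
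| Photon counter | 1.61 | 46 |
| Two-mode squeezed probe [9] | 6.07 | 170 |
| Correlation receiver | 10.96 | 310 |

*Table 1. Ideal rates from Eq. (6) at 1 GHz and 50 mK ($n=0.62$). The last two rows use $N=2$, or about 10 dB of squeezing.*

Without control, the cavity field obeys

$$
\dot a=-\frac\kappa2a+\sqrt\kappa\,b,\tag{9}
$$

where $b$ is the sum of $f$ and white thermal noise. The axion is the only source of correlation between values of $b$ at different times. A conventional receiver estimates this correlation by multiplying two imperfect copies of $b$. The receiver below multiplies a stored copy of the past field by the present $b$ itself. It acts back on the cavity with the stored field, which places it outside the class bounded in Ref. [9]. A similar asymmetry is used in the distributed estimation of classical correlations [20].

### 3.1 Design

A run has $M$ blocks, each made of $J$ slots of length $t_s$. Within a block, slot $j$ ends at $t_j=jt_s$. We put $\eta_s=1-e^{-\kappa t_s}$. Three operations are performed.

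First, at the start of each slot the cavity is loaded with one half of a fresh two-mode squeezed vacuum. Its occupation $\sinh^2u_0$ is slightly below $N$, and the idler $c$ stays in the memory.

Second, at the end of the slot the cavity content is swapped out and combined with the idler in a two-mode squeezer. This produces the stored mode $m_j=a\cosh u-c^\dagger\sinh u$. Under Eq. (9),

$$
m_j=\sqrt\kappa\cosh u\int_{t_{j-1}}^{t_j}e^{-\kappa(t_j-t)/2}\,b(t)\,dt+(\text{operators of the fresh pair}).\tag{10}
$$

Without axions its occupation is

$$
\langle m_j^\dagger m_j\rangle=\left(\sqrt{1-\eta_s}\cosh u\sinh u_0-\sinh u\cosh u_0\right)^2+\eta_sn\cosh^2u .
$$

At $\eta_s=0$ this equals $\sinh^2(u-u_0)$. For small $t_s$, the implicit function theorem lets us choose $u$ near $u_0+{\rm arsinh}\sqrt n$ so that $\langle m_j^\dagger m_j\rangle=n$ exactly. As $t_s\to0$ and $\sinh^2u_0\to N$,

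$$
\cosh u\to\sqrt{(N+1)(n+1)}+\sqrt{Nn}.\tag{11}
$$

Third, the stored modes are coupled weakly to the cavity through pointer variables, as in full counting statistics [21]. Let $w_{kl}(t)=\sqrt{2/t_s}\,\sin[\pi l(t-t_{k-1})/t_s]$ in slot $k$ and zero elsewhere. For each $\mu=(j,k,l)$ with $j<k\le J$ and $l\le l_{\max}$, the memory holds two pointer coordinates $x_\mu$ and $x'_\mu$. The Hamiltonian is

$$
H=-\sum_\mu\frac{\kappa w_{kl}/2-\dot w_{kl}}{\sqrt\kappa}\left[x_\mu\,{\rm Re}(m_j^\dagger a)+x'_\mu\,{\rm Im}(m_j^\dagger a)\right],\tag{12}
$$

where ${\rm Re}\,X=(X+X^\dagger)/2$ and ${\rm Im}\,X=(X-X^\dagger)/2i$. The stored modes are discarded after each block, while the pointers are kept. At the end of the run all pointer momenta are measured. They commute, so one measurement serves every $\nu_a$.

### 3.2 Noise

Collect the pointer coordinates in a vector $x$, which is conserved. Let $U(x)$ be the unitary of one block, including the wall bath. The block adds

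$$
\xi_i(x)=-iU^\dagger\partial_iU
$$

to the momentum $\hat p_i$. At fixed $x$ the equations of motion are linear. Hence $\xi_i$ is quadratic in the input fields, and its moments are smooth in $x$.

At $x=0$, Eq. (9) holds within each slot. Since $w_{kl}$ vanishes at the ends of its slot, integration by parts gives

$$
\int\frac{\kappa w_{kl}/2-\dot w_{kl}}{\sqrt\kappa}\,a\,dt=\int w_{kl}\,b\,dt\equiv b_{kl}.
$$

The kicks $\xi_i(0)$ are therefore the real and imaginary parts of

$$
X_\mu=m_j^\dagger b_{kl}.\tag{13}
$$

The wall mode $b_{kl}$ enters with unit efficiency.

Without axions, the $b_{kl}$ are independent thermal modes of occupation $n$, and so are the $m_j$. The mode $m_j$ is correlated with $b_{kl}$ only if $k=j$. Wick's theorem gives

$$
\langle X_\mu\rangle=0,\qquad\langle X_\mu^\dagger X_{\mu'}\rangle=\langle X_\mu X_{\mu'}^\dagger\rangle=n(n+1)\delta_{\mu\mu'},\qquad\langle X_\mu X_{\mu'}\rangle=0 .
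$$

For the last equality, a nonzero pairing would need $k'=j$ and $k=j'$, which contradicts $j<k$ and $j'<k'$. It follows that

$$
\langle\xi_i(0)\xi_{i'}(0)\rangle=\tfrac12n(n+1)\,\delta_{ii'}.\tag{14}
$$

In particular, all commutators of the kicks have zero mean. This is the compatibility condition of multiparameter estimation [22], and it is the reason for giving $m_j$ the occupation of the walls.

It remains to control the back-action at $x\ne0$. The definition of $\xi_i$ implies

$$
\partial_i\xi_{i'}-\partial_{i'}\xi_i=-i[\xi_i,\xi_{i'}].
$$

By Eq. (14), the mean kick without axions is then $\bar\xi(x)=\mathsf Bx+O(|x|^2)$ with a real symmetric matrix $\mathsf B$. We prepare the pointers in the state

$$
\psi(x)\propto\psi_0(M^{1/3}x)\,\exp\!\left(-\tfrac i2M\,x^{\mathsf T}\mathsf Bx\right),
$$

where $\psi_0$ is smooth and has compact support. The final momenta are

$$
\hat p_i^{\rm\,fin}=\left[\hat p_i+M\bar\xi_i(x)\right]+\sum_{\rm blocks}\left[\xi_i(x)-\bar\xi_i(x)\right].\tag{15}
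$$

The phase of $\psi$ cancels the linear part of $M\bar\xi$. Since $|x|=O(M^{-1/3})$, the first bracket applied to $\psi$ has norm $O(M^{1/3})$. At each $x$, the second term is a sum of $M$ independent centered operators. The covariance of the measured momenta is consequently

$$
\tfrac12Mn(n+1)\,\delta_{ii'}+o(M).\tag{16}
$$

The cavity occupation is $\sinh^2u_0+O(\kappa t_s)+O(M^{-1/3})$. Equation (3) thus holds for small $t_s$ and sufficiently large $M$.

### 3.3 Signal

The kicks are quadratic in the fields, so their mean shifts are exactly linear in the axion power. They are the same in every block, and they tend to their values at $x=0$ as $M\to\infty$. Equations (10) and (13) give

$$
\langle X_\mu\rangle=\sqrt\kappa\cosh u\int dt\,w_{kl}(t)\int_{t_{j-1}}^{t_j}dt'\,e^{-\kappa(t_j-t')/2}\,C_\omega(t-t').
$$

We weight each momentum by its expected shift. With Eq. (16) and $T=MJt_s$, this statistic has

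$$
\lim_{M\to\infty}\frac{{\rm SNR}^2}{T}=\frac{2}{n(n+1)Jt_s}\sum_\mu|\langle X_\mu\rangle|^2 .\tag{17}
$$

As $l_{\max}\to\infty$, the $w_{kl}$ with $k>j$ become complete on $[t_j,t_J]$. Parseval's identity in $t'$ then gives, for each $j<J$,

$$
\begin{aligned}
\int d\nu_a\sum_{k,l}|\langle X_{jkl}\rangle|^2&=\kappa\cosh^2u\int_{t_j}^{t_J}dt\int_{t_{j-1}}^{t_j}dt'\,e^{-\kappa(t_j-t')}|C(t-t')|^2\\
&\ge\eta_s\cosh^2u\int_{t_s}^{(J-j)t_s}|C|^2d\tau .
\end{aligned}
$$

Fatou's lemma carries these limits through the integral over $\nu_a$ as a lower bound. Taking $M\to\infty$ and then $l_{\max}\to\infty$, we obtain

$$
\mathcal R\ge\frac{\cosh^2u}{n(n+1)}\cdot\frac{\eta_s}{\kappa t_s}\cdot\frac1J\sum_{i=1}^{J-1}\frac{2}{\|s\|^2}\int_{t_s}^{it_s}|C|^2d\tau .\tag{18}
$$

The last two factors tend to one as $J\to\infty$ and then $t_s\to0$. By Eq. (11), the first tends to $\mathcal R_\star$. The value in Eq. (8) can therefore be approached arbitrarily closely.

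### 3.4 Optimality

Now take any receiver. Let $\rho_t$ and $\mathcal E_{t,t'}$ be its state and propagator without axions, and let $\Pi_y$ be its measurement operators. For an operator $Z$ at the final time, write $Z_t=\mathcal E^\dagger_{T,t}(Z)$. Expanding Eq. (1) to second order in $f$ gives

$$
\begin{aligned}
\delta p_y&=-2\,{\rm Re}\int_0^TC(\tau)e^{-i\omega\tau}\,\Gamma_y(\tau)\,d\tau,\\
\Gamma_y(\tau)&=\int_\tau^T{\rm Tr}\Big\{[\Pi_{y,t},L^\dagger]\;\mathcal E_{t,t-\tau}\big([L,\rho_{t-\tau}]\big)\Big\}dt .
\end{aligned}
$$

The function $\Gamma_y$ does not depend on $\nu_a$. As functions of $\omega$, the first integral and its conjugate have Fourier transforms on opposite half-lines. Parseval's identity therefore yields

$$
\int{\rm SNR}^2d\nu_a=2\int_0^T|C(\tau)|^2\sum_y\frac{|\Gamma_y(\tau)|^2}{p_y}\,d\tau .\tag{19}
$$

To bound the sum, choose complex $z_y$ with $\sum_yp_y|z_y|^2\le1$. Put $Z=\sum_yz_y\Pi_y$ and $Y_t=[Z_t,L^\dagger]$. The operator Schwarz inequality gives $\langle Z^\dagger Z\rangle_T\le1$ and $\langle ZZ^\dagger\rangle_T\le1$. Differentiation with Eq. (1) produces Lindblad's dissipation function [23],

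$$
\frac d{dt}\langle Z_t^\dagger Z_t\rangle_t=n\langle Y_t^\dagger Y_t\rangle_t+(n+1)\big\langle[Z_t,L]^\dagger[Z_t,L]\big\rangle_t ,
$$

from which the control has dropped out. Integrating this identity, and the same one for $Z^\dagger$, gives

$$
\int_0^T\langle Y_t^\dagger Y_t\rangle_t\,dt\le\frac1n,\qquad\int_0^T\langle Y_tY_t^\dagger\rangle_t\,dt\le\frac1{n+1}.\tag{20}
$$

The Cauchy-Schwarz inequality, followed by the Schwarz inequality for $\mathcal E^\dagger_{t,t'}$, gives

$$
\begin{aligned}
|{\rm Tr}\,Y_t\,\mathcal E_{t,t'}(\rho_{t'}L)|^2&\le\langle Y_t^\dagger Y_t\rangle_t\,\langle LL^\dagger\rangle_{t'},\\
|{\rm Tr}\,Y_t\,\mathcal E_{t,t'}(L\rho_{t'})|^2&\le\langle Y_tY_t^\dagger\rangle_t\,\langle L^\dagger L\rangle_{t'}.
\end{aligned}
$$

We take square roots, set $t'=t-\tau$ and integrate over $t$. Applying Cauchy-Schwarz once more, with Eqs. (3) and (20), we find

$$
\Big|\sum_yz_y\Gamma_y(\tau)\Big|\le\sqrt{\frac{\kappa T(N+1)}n}+\sqrt{\frac{\kappa TN}{n+1}} .
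$$

Maximizing over $z$ shows that $\sum_y|\Gamma_y|^2/p_y\le\kappa T\mathcal R_\star$ for every $\tau$. Equation (19) then gives $\mathcal R\le\mathcal R_\star$, which completes the proof of Eq. (8).

## 4 Cavity Loss and Grover Searches

Equation (8) concerns the response to first order in the axion power. A Grover search relies on higher orders, so it needs a separate bound. The relevant parameter is

$$
\sigma=\int_0^\infty|C(\tau)|\,d\tau=0.019\left(\frac{P_{a\gamma\gamma}}{5\times10^{-23}\,{\rm W}}\right)\left(\frac{1\,{\rm GHz}}{\nu_c}\right)^2\left(\frac{Q_a}{10^6}\right),\tag{21}
$$

where the numerical value is for a Lorentzian line. The rate at which the axion drives a narrow resonant transition is of order $\kappa\sigma$.

Let $F(\nu_a)=\|\sqrt{\rho_0}\sqrt{\rho_{\nu_a}}\|_1$ be the fidelity between the final states without and with axions. If $n\ge0$ and $\sigma\le(n+1)/4$, every receiver satisfies

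$$
\boxed{\;\int(1-F)\,d\nu_a\le\kappa T\left[\sqrt{2(N+1)\,\mathcal K}+2\sqrt{\frac{N\|s\|^2}{n+1}}\right]^2\;}\tag{22}
$$

to all orders in the signal. Here

$$
\mathcal K=\int\left[s-n\ln\left(1+\frac sn\right)\right]d\nu\le\min\left\{\Phi,\frac{\|s\|^2}{2n}\right\},
$$

with $\mathcal K=\Phi$ at $n=0$.

Suppose that an axion anywhere in a band of width $W$ can be detected with false-alarm and miss probabilities of at most 5%. Measurement cannot lower the fidelity, so $F\le2\sqrt{0.05\times0.95}<0.436$ throughout the band. The squared bracket in Eq. (22) is at most $\frac94\|s\|^2\mathcal R_\star$, because $N/(n+1)\le(N+1)/n$. It is also at most $8(N+1)\Phi$, because $\|s\|^2\le2\Phi\sigma$. Hence

$$
\frac WT\le\kappa\,\min\left\{4\|s\|^2\mathcal R_\star,\;15(N+1)\Phi\right\}.\tag{23}
$$

The search time is thus at least linear in $W$, even at zero temperature and with perfect error-correcting operations. This does not contradict Refs. [16, 17]. An oracle call there lasts at least of order $1/(\kappa\sigma)$, so coherent operation corresponds to $\sigma\gg1$. At fixed magnet and volume $\sigma\propto Q_c$, and the benchmark cavity satisfies our condition up to $Q_c\approx1.3\times10^6$ even at $n=0$.

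The proof uses the freedom to choose purifications [24] and treats absorption and emission separately.

### 4.1 Purifications

We represent the walls and the axion by two independent bosonic baths in their vacuum states. Each bath adds $Vd^\dagger(e_t)-V^\dagger d(e_t)$ to the generator of the evolution. Here $d^\dagger(e_t)$ creates a quantum with one-particle vector $e_t$, and the bath is specified by the kernel $S(t,t')=\langle e_t|e_{t'}\rangle$. The two baths are

$$
\begin{aligned}
\text{emission:}&\quad V=L,& S&=(n+1)\delta(t-t')+C_\omega(t-t'),\\
\text{absorption:}&\quad V=L^\dagger,& S&=n\,\delta(t-t')+C^*_\omega(t-t').
\end{aligned}
$$

We compare three models. Model 0 omits both $C$ terms and has no axion. Model 1 keeps the $C$ term only in the absorption bath. Model 2 keeps both and describes the real signal. The initial state is purified within the memory.

By Wick's theorem, the overlap of a bra from model $i$ with a ket from model $k$ is the trace of a time-ordered series of Feynman-Vernon form [25]. In the interaction picture of $H$, each bath contributes three kinds of pairing:

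$$
\begin{gathered}
-S^k(t,t')\,V^\dagger(t)V(t')\,\rho\quad(t>t'),\qquad-S^i(t,t')\,\rho\,V^\dagger(t)V(t')\quad(t<t'),\\
+X^{ik}(t,t')\,V(t')\,\rho\,V^\dagger(t).
\end{gathered}\tag{24}
$$

The cross kernel is $X^{ik}(t,t')=\langle e^i_t|e^k_{t'}\rangle$, and the delta functions carry weight $\frac12$ in the first two pairings. For $i=k=2$ and $X=S$, these are exactly the terms in the Gaussian average of Eq. (1).

The quanta left in a bath appear in the state as factors $d^\dagger(e_t)$ acting on the vacuum. Replacing these vectors $e_t$ by vectors with a smaller Gram kernel applies a contraction to the bath alone. Thus any positive semidefinite matrix of kernels $(X^{ik})$ with $X^{ii}\le S^i$ defines vectors $\phi_i$ whose overlaps follow Eq. (24). Each $\phi_i$ is a purification followed by a contraction of the baths. Uhlmann's theorem [26] then gives

$$
F\ge|\langle\phi_0|\phi_2\rangle| .\tag{25}
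$$

### 4.2 Absorption

We first compare normalized purifications $\Psi_0$ and $\Psi_1$ with identical emission vectors. For $n>0$ define

$$
\ell(\tau)=\int\ln(1+s/n)\,e^{2\pi i\nu\tau}d\nu,
$$

$$
G(\nu)=\exp\int_0^\infty\ell(\tau)e^{-2\pi i\nu\tau}d\tau=1+\int_0^\infty g(\tau)e^{-2\pi i\nu\tau}d\tau .
$$

The function $\ell$ is bounded and continuous, and it is integrable by the Wiener-Lévy theorem. Hence $g=\ell+\frac12\ell*\ell+\cdots$, with convolutions on the half-line, is bounded and continuous, and $g(0)=\ell(0)$. Also $|G|^2=1+s/n$. For the absorption bath we choose

$$
X^{01}(t,t')=n\left[\delta(\tau)+\theta(\tau)g(\tau)e^{i\omega\tau}\right],\qquad\tau=t-t',
$$

with $\theta$ the step function. This is allowed because, up to a frequency shift, the kernel matrix has the Fourier transform

$$
n\begin{pmatrix}1&G\\G^*&|G|^2\end{pmatrix}\ge0 .
$$

For $n=0$ we take $X^{01}=0$.

In the series for $A(\omega)=\langle\Psi_0|\Psi_1\rangle$, the frequency occurs only through $e^{i\omega\tau}$ with $0<\tau\le T$. Thus $A$ is an entire function. Giving $\omega$ an imaginary part $v>0$ is equivalent to multiplying all kernels by $e^{-v|t-t'|}$. This positive definite factor preserves positivity, so $A$ is still an overlap of unit vectors. Therefore $|A|\le1$ in the upper half-plane.

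At $\omega=iv$, each pairing that contains $g$ or $C$ contributes a factor $O(1/v)$. The terms with one such pairing sum to

$$
\iint_{t>t'}\left[ng(\tau)-C^*(\tau)\right]e^{-v\tau}\langle L(t)L^\dagger(t')\rangle\,dt\,dt',
$$

with the correlation function of model 0. Since $C(0)-ng(0)=\mathcal K$,

$$
A(iv)=1-\frac{\mathcal K}{v}\int_0^T\langle LL^\dagger\rangle\,dt+o(1/v).
$$

The function $1-{\rm Re}\,A$ is bounded, nonnegative and harmonic, so it equals its Poisson integral:

$$
v\left[1-{\rm Re}\,A(iv)\right]=\frac1\pi\int\frac{v^2}{\omega^2+v^2}\left[1-{\rm Re}\,A(\omega)\right]d\omega .
$$

Let $v\to\infty$ by monotone convergence, and put $\Delta=\|\Psi_0-\Psi_1\|$, so that $\Delta^2=2(1-{\rm Re}\,A)$. The result is

$$
\int\Delta^2\,d\nu_a\le\kappa T(N+1)\,\mathcal K .\tag{26}
$$

This is an analogue, for arbitrary quantum control, of the Bode-Fano sum rule used for linear matching networks [4].

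### 4.3 Emission

Models 1 and 2 are given identical absorption vectors. Their emission baths are compared by introducing a small loss of norm, an idea used by Regev and Schiff for search with a faulty oracle [27].

Stop the evolution at a running time $r\le T$. Let $K$ be the operator on $L^2[0,r]$ with kernel $\theta(t-t')C_\omega(t-t')$. It satisfies $\|K\|\le\sigma$ and $K+K^\dagger\ge0$. Put $n_+=n+1$ and $D=K^\dagger K/n_+$, so that

$$
D(t,t')=\frac1{n_+}\int_{\max(t,t')}^rC^*_\omega(t''-t)\,C_\omega(t''-t')\,dt'' .
$$

We choose the emission kernels

$$
X^{11}=n_+-\tfrac83D,\qquad X^{12}=n_++K-\tfrac{10}3D,\qquad X^{22}=n_++K+K^\dagger-\tfrac83D .\tag{27}
$$

Clearly $X^{ii}\le S^i$. In the basis $(e^1,\,e^2-e^1)$ the kernel matrix is

$$
\begin{pmatrix}n_+-\frac83D&K-\frac23D\\[2pt]K^\dagger-\frac23D&\frac43D\end{pmatrix}.
$$

Since $\sigma\le n_+/4$, the upper left block is at least $\frac56n_+$. The upper right block equals $(1-2K^\dagger/3n_+)K$. Its first factor has squared norm at most $37/36$, because $K+K^\dagger\ge0$. The Schur complement is therefore at least $(\frac43-\frac{37}{30})D\ge0$, and the choice (27) is allowed.

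Now differentiate $\langle\phi_i|\phi_k\rangle$ with respect to $r$. The kernel $D$ vanishes when either argument equals $r$. For $t<r$, both baths thus obey

$$
X^{ik}(r,t)=S^k(r,t),\qquad X^{ik}(t,r)=S^i(t,r).
$$

By Eq. (24) and the cyclicity of the trace, the terms with a vertex at the latest time $r$ cancel in pairs. The delta-function terms form a Lindblad generator and also preserve the trace. Only the dependence of $D$ on $r$ remains, and it has rank one:

$$
\frac d{dr}\langle\phi_i|\phi_k\rangle=-\gamma_{ik}\langle\chi_i|\chi_k\rangle,\qquad\chi_i=\frac1{\sqrt{n_+}}\int_0^rC_\omega(r-t)\,\phi_i[t]\,dt .\tag{28}
$$

Here $\gamma_{11}=\gamma_{22}=\frac83$ and $\gamma_{12}=\frac{10}3$. The vector $\phi_i[t]$ is $\phi_i$ with an extra operator $L$ inserted at time $t$.

At the final time the lost norms are $\lambda_i=1-\|\phi_i\|^2=\frac83\int_0^T\|\chi_i\|^2dr$. The Cauchy-Schwarz inequality gives

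$$
|1-\langle\phi_1|\phi_2\rangle|\le\tfrac54\sqrt{\lambda_1\lambda_2}.\tag{29}
$$

Define $\phi_0$ by applying to $\Psi_0$ the emission contraction $Q$ that takes $\Psi_1$ to $\phi_1$. The same derivation gives $\lambda_0=\frac83\int\|\chi_0\|^2dr$. Omitting the contraction can only increase $\|\chi_0\|$. Without it, $\phi_0[t]$ is independent of $\nu_a$ and has squared norm $\langle L^\dagger L\rangle_t$. Parseval's identity then gives

$$
\int\lambda_0\,d\nu_a\le\frac{8}{3n_+}\int_0^Tdr\int_0^rdt\,|C(r-t)|^2\langle L^\dagger L\rangle_t\le\frac43\,\frac{\kappa TN\|s\|^2}{n+1}.\tag{30}
$$

### 4.4 Combined bound

Extend the three vectors to unit vectors $\hat\phi_i=(\phi_i,\sqrt{\lambda_i})$. For $i=0,1$ we have $\phi_i=Q\Psi_i$ and $\sqrt{\lambda_i}=\|(1-Q^\dagger Q)^{1/2}\Psi_i\|$. Hence $\|\hat\phi_0-\hat\phi_1\|\le\Delta$.

Put $\varepsilon=\|\hat\phi_1-\hat\phi_2\|$. Equation (29) gives

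$$
\varepsilon^2=2-2\,{\rm Re}\langle\phi_1|\phi_2\rangle-2\sqrt{\lambda_1\lambda_2}\le\tfrac12\sqrt{\lambda_1\lambda_2}\le\tfrac12\sqrt{\lambda_1}\left(\sqrt{\lambda_1}+\varepsilon\right),
$$

so $\varepsilon\le\sqrt{\lambda_1}\le\sqrt{\lambda_0}+\Delta$. It follows that $\|\hat\phi_0-\hat\phi_2\|\le\zeta$ with $\zeta=2\Delta+\sqrt{\lambda_0}$, and that $\sqrt{\lambda_2}\le\sqrt{\lambda_0}+\zeta$. Equation (25) now yields

$$
1-F\le\tfrac12\zeta^2+\sqrt{\lambda_0\lambda_2}\le2\Delta^2+4\Delta\sqrt{\lambda_0}+\tfrac52\lambda_0\le\left(\sqrt2\,\Delta+\sqrt{3\lambda_0}\right)^2 .
$$

Integrating over $\nu_a$ with Minkowski's inequality and Eqs. (26) and (30) proves Eq. (22).

## 5 Conclusions

The weak-signal scanning rate of a single lossy cavity mode has an exact limit, given by Eqs. (6) and (8). It exceeds the rate of the two-mode squeezed probe by up to a factor of two at the same cavity occupation. The gain is substantial when the thermal occupation is of order one or larger, as it is near and below 1 GHz at 50 mK. It is small for very cold high-frequency cavities.

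Beyond first order in the power, Eq. (23) rules out a Grover speedup whenever $\sigma\le(n+1)/4$. Its numerical constants have not been optimized, so constant gains from sequential rescans remain possible. A change in the scaling with bandwidth requires a stronger signal or a lower intrinsic loss, whatever computer is attached to the cavity.

The correlation receiver is a proof of principle. It assumes lossless storage, instantaneous swaps and a large number of pointer modes, and its tolerance to imperfections has not been analyzed. The upper bounds apply equally to imperfect receivers. Within this model, the weak-signal rate can be raised beyond Eq. (8) only by changing the magnet, the cavity, the temperature or the number of stored photons.
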